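\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Hb}{\operatorname{H}^{\bullet}}
\newcommand{\Inv}{\operatorname{Inv}^{\bullet}}
\newcommand{\Hg}{\mathscr{H}_g}
\newcommand{\PGL}{\mathrm{PGL}_2}
\newcommand{\Gm}{\mathrm{G}_m}
\newcommand{\bA}{\mathbb{A}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\disc}{\operatorname{disc}}

\title{Harmonic quadruples and the cohomological invariants\\ of genus three hyperelliptic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Pirisi's description of the mod $p$ cohomological invariants of the stack $\mathscr{H}_3$. It uses only residues, applies to every odd genus, and provides a formula for the invariant of top degree.
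\end{abstract}

\noindent 2020 Mathematics Subject Classification: 14H10, 14D23, 14F20, 12G05.

\noindent Keywords and Phrases: Cohomological invariants, hyperelliptic curves, trace forms, harmonic quadruples.

\section*{Introduction}

\emph{Notation}: throughout, $k_0$ is a field of characteristic not $2$ and $p$ is a prime invertible in $k_0$. For a field $K\supset k_0$ put $\Hb(K)=\bigoplus_i\operatorname{H}^i(K,\mu_p^{\otimes i})$, and let $\{u\}\in\operatorname{H}^1(K)$ be the class of $u\in K^*$. Scalars in $\Hb(k_0)$ act on the right. The integer $g\geq3$ is odd, $n=g+1$ and $d=2n$.

\medskip

A cohomological invariant of a smooth algebraic stack $\mathscr M$ assigns a class in $\Hb(K)$ to each isomorphism class of $K$-points of $\mathscr M$, compatibly with field extensions and with specialization over henselian discrete valuation rings \cite{Pir}. The invariants form a graded ring $\Inv(\mathscr M)$, which is called trivial if it consists of the constants $\Hb(k_0)$. For classifying stacks this is the theory of \cite{GMS}.

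Let $\Hg$ be the stack of smooth hyperelliptic curves of genus $g$. Such a curve is a double cover of a conic $C$, branched along an \'etale subscheme $W$ of degree $d$. For $p=2$, the Brauer class of $C$ gives an invariant $w_2$, the second Stiefel--Whitney class of $\PGL$. The trace form of $W$ gives invariants $\alpha_i$ of degree $i$. We prove the following two statements, which for $g=3$ are the main theorems of Pirisi's paper \cite{Pir3}.

\begin{theorem}\label{closed}
Let $p=2$ and let $k_0$ be algebraically closed. Then $\Inv(\Hg)$ has the $\mathbb F_2$-basis
\[1,\ w_2,\ \alpha_1,\ \dots,\ \alpha_{g+1},\ \beta,\]
where $\beta$ has degree $g+2$. Explicitly, $\beta$ extends the class $\{J\}\alpha_{g+1}$, where $J$ is an invariant of binary forms which vanishes when four of the roots are harmonic.
\end{theorem}

\begin{theorem}\label{general}
Let $k_0$ be arbitrary. If $p=2$, there is an exact sequence of graded $\Hb(k_0)$-modules
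\[0\to M\to\Inv(\Hg)\to Q\to0,\]
where $M$ is free on $1,w_2,\alpha_1,\dots,\alpha_{g+1}$, and $Q$ is a submodule of $\Hb(k_0)$ with degrees raised by $g+2$.

If $p$ is odd, $\Inv(\Hg)$ is free on $1$ and one class of degree one when $p$ divides $2g+1$, and is trivial otherwise. For $g=3$ the exceptional prime is $7$.
\end{theorem}

The proof in \cite{Pir3} computes the equivariant Chow ring with coefficients of $\PGL$ and runs an induction over a stratification of the discriminant. Di Lorenzo \cite{DL} extended it to all odd genera by means of a new presentation of $\Hg$. The closest work to ours is that of Di Lorenzo and Pirisi \cite{DLP,DLP2}, who introduced the classes $\alpha_i$ into the problem, shortened the computation and obtained Theorem \ref{general} for all odd $g$. For even genus they also constructed the last invariant, as the product of $\alpha_{g+1}$ with the leading coefficient of an equation of the curve. For odd genus this construction fails, and the existence of the last invariant rests on the computation in codimension one equivariant Chow groups of \cite{Pir3,DL}. The treatment of the other invariants in \cite{DLP} also uses the $\PGL$-equivariant results of \cite{Pir3}.

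Two observations let us dispense with equivariant Chow groups altogether. First, a divisor with a single multiple point splits the conic that carries it. This reduces the upper bound on $\Inv(\Hg)$ to a question about polynomials in one variable. Second, for odd $g$ the invariant $J$ has odd degree ($105$ for $g=3$), and over an algebraically closed base $\alpha_{g+1}$ vanishes at the generic points of its zero locus. So $J$ can take the place of the leading coefficient. We have not found this formula for $\beta$ in the literature.

We take from \cite{DLP} the classes $\alpha_i$ and the idea of multiplying $\alpha_{g+1}$ by a symbol. The induction of Section 1 is a non-equivariant form of the first step of the stratification in \cite{Pir2,Pir3}, and is close to Serre's treatment of \'etale algebras \cite[Ch.~VII]{GMS}. No result of \cite{Pir2,Pir3,DL,DLP,DLP2} is assumed.

\section{Some unramified cohomology groups}

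This section computes the invariants of the space of separable polynomials. We write $\partial_y$ for the residue at a point $y$ of codimension one. Residues commute with \'etale pullback and with completion, and $\Hb$ injects under purely transcendental extensions. We also use the following general facts, where $Y$ is a smooth connected scheme over a field $F\supset k_0$.

\begin{enumerate}
\item[(F1)] Evaluation at the generic point identifies $\Inv(Y)$ with the group of classes in $\Hb(F(Y))$ that are unramified, that is, killed by every $\partial_y$ \cite[4.9]{Pir}. For $a\in\Inv(Y)$ and $u\in F(Y)^*$ we have $\partial_y(\{u\}a)=v_y(u)\,a(y)$.

\item[(F2)] The invariants of a smooth stack do not change on passing to a vector bundle over it, or on removing a closed substack of codimension at least two \cite[4.13, 4.14]{Pir}. In particular, unramified classes on an affine space are constant.

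\item[(F3)] Residues form a complex \cite[2.5, 3.3]{Rost}. Thus, if $a\in\Hb(F(Y))$ is unramified outside a prime divisor $D$ with normalization $\nu:\widetilde D\to D$, then for each codimension one point $z$ of $D$
\[\sum_{\nu(y)=z}\operatorname{cor}_{F(y)/F(z)}\,\partial_y\partial_Da=0.\]

\item[(F4)] For $p=2$, the invariants of $\PGL\simeq\mathrm{SO}_3$, that is, the natural transformations from isomorphism classes of smooth conics to $\Hb$, form a free $\Hb(k_0)$-module on $1$ and $w_2$ \cite[19.1]{GMS}. We normalize $w_2$ to vanish on $\bP^1$, so that its value on $C$ is the Brauer class $[C]$.
\end{enumerate}

Let $c$ be the coordinate on $\Gm$. Every $a\in\Inv(\Gm\times Y)$ is uniquely of the form
\begin{equation}\label{Gm}
a=a'+\{c\}a'',\qquad a',a''\in\Inv(Y).
\end{equation}
Indeed $a''$ has to be the residue of $a$ along $\{0\}\times Y\subset\bA^1\times Y$. This residue is unramified by (F3), and $a-\{c\}a''$ comes from $Y$ by (F2).

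View $\bA^m$ as the space of monic polynomials of degree $m$, and let $U_m$ be the open subset of separable ones. The invariants of $U_0=\bA^0$ and $U_1=\bA^1$ are trivial.

\begin{proposition}\label{delta}
For $m\geq2$, the formula
\[(\delta a)(h)=\partial_{s=0}\ a\bigl(((x-t)^2-s)\,h\bigr),\]
with $s,t$ indeterminates and $h$ the generic point of $U_{m-2}$, defines an $\Hb(k_0)$-linear map $\delta:\Inv(U_m)\to\Inv(U_{m-2})$ with kernel $\Hb(k_0)$. If $m\geq4$ then $2\delta\delta=0$.
\end{proposition}

\begin{proof}
Let $D=\bA^m\smallsetminus U_m$. The map
\[\nu:\bA^1\times\bA^{m-2}\to D,\qquad (t,h)\mapsto f=(x-t)^2h\]
is finite and surjective. It is birational, since generically $x-t=\gcd(f,f')$, so it is the normalization of $D$. Multiplication of monic polynomials is \'etale where the factors are coprime. Hence the residue in the statement is $\gamma=\partial_Da\in\Hb(k_0(t,h))$. By (F2) it vanishes exactly when $a$ is constant.

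Let $y$ be a codimension one point of $\bA^1\times U_{m-2}$ and $z=\nu(y)$. The polynomial $z$ has only one multiple root. So $y$ is the only point above $z$, and $k_0(y)/k_0(z)$ is purely inseparable. Corestriction along such an extension is bijective, so (F3) gives $\partial_y\gamma=0$. Thus $\gamma$ lies in $\Inv(\bA^1\times U_{m-2})=\Inv(U_{m-2})$.

Finally let $m\geq4$, and let $y$ be the generic point of the complement of $\bA^1\times U_{m-2}$, where $f=(x-t)^2(x-t_1)^2h_1$. It is again the only point above $z=\nu(y)$, but now $k_0(y)=k_0(t,t_1,h_1)$ has degree two over $k_0(z)=k_0(t+t_1,tt_1,h_1)$. The class $\partial_y\gamma=\delta\delta a$ comes from $k_0(h_1)$, so (F3) reads $2\delta\delta a=0$.
\end{proof}

Let $p=2$. For an \'etale $K$-algebra $E$, diagonalize the quadratic form $e\mapsto\operatorname{Tr}(2e^2)$ as $\langle u_1,\dots,u_m\rangle$, and let
\[\alpha(E)=\sum_i\alpha_i(E)=\prod_j(1+\{u_j\})\]
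be its total Stiefel--Whitney class \cite[\S17]{GMS}. The $\alpha_i$ are compatible with specialization, since nondegenerate forms can be diagonalized over local $k_0$-algebras. From the definition,
\begin{equation}\label{alpha}
\begin{gathered}
\alpha(E\times E')=\alpha(E)\alpha(E'),\\
\alpha(K)=1+\{2\},\qquad\alpha\bigl(K[x]/(x^2-s)\bigr)=1+\{s\}.
\end{gathered}
\end{equation}
We use the same notation for $\operatorname{Spec}E$, and write $\alpha(f)$ for $\alpha(K[x]/(f))$.

\begin{corollary}\label{monic}
If $p=2$, then $\Inv(U_m)$ is free over $\Hb(k_0)$ on the $\alpha_i$ with $0\leq i\leq m/2$. If moreover $m$ is even, $\alpha_i$ vanishes on $U_m$ for $i>m/2$.

If $p$ is odd and $m\geq2$, then $\Inv(U_m)$ is free on $1$ and $\{\disc\}$.
\end{corollary}

\begin{proof}
Let $p=2$. By \eqref{alpha} we have $\delta\alpha_i=\alpha_{i-1}$, and the first claim follows from Proposition \ref{delta} by induction on $m$. If $m\geq2$ is even and $i>m/2$, then $\delta\alpha_i=0$ by induction, so $\alpha_i$ is constant. By \eqref{alpha} it is zero on a product of $m/2$ quadratics.

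Let $p$ be odd. Then $\delta a$ is constant for every $a$: this is clear for $m\leq3$, and follows from $\delta\delta=0$ for $m\geq4$. It remains to note that $\delta\{\disc\}=1$, because the discriminant of $((x-t)^2-s)h$ has a simple zero at $s=0$.
\end{proof}

\section{Preliminaries}

Here we recall the presentation of $\Hg$ and prove two lemmas on harmonic quadruples. Let $X\subset\bA^{d+1}$ be the space of nonzero binary forms of degree $d$ with distinct roots.

\begin{theorem}[Arsie--Vistoli {\cite[4.7]{AV}}]
For odd $g$ there is an isomorphism $\Hg\simeq[X/(\PGL\times\Gm)]$, where $([A],\lambda)$ sends $f$ to $\lambda^{-2}\det(A)^{n}\,f\circ A^{-1}$.
\end{theorem}

Let $\pi:X\to\Hg$ be the quotient map. The conic $C$ of a point of $\Hg$ is the twist of $\bP^1$ by the underlying $\PGL$-torsor, and $W\subset C$ is the twist of the zero scheme of $f$. For $p=2$ this defines the invariants $w_2=[C]$ and $\alpha_i=\alpha_i(W)$ of $\Hg$.

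An $\mathrm{SL}_2$-invariant homogeneous polynomial $I$ of degree $e$ on $\bA^{d+1}$ is $\PGL$-invariant and has weight $-2e$ for $\Gm$. It is therefore a section of $\mathscr L^{\otimes2e}$ for a line bundle $\mathscr L$ on $\Hg$. If $p$ divides $2e$, it defines a $\mu_p$-torsor, hence an invariant $\{I\}$, on the open substack $I\neq0$. The value of $\{I\}$ at $\pi(f)$ is $\{I(f)\}$.

Four distinct geometric points of a conic are \emph{harmonic} if their cross-ratio is $-1$ for some ordering. Equivalently, it lies in $\{-1,2,1/2\}$ for every ordering.

\begin{lemma}\label{J}
There is a nonzero $\mathrm{SL}_2$-invariant homogeneous polynomial $J$ of odd degree which vanishes at $f\in X$ if and only if four roots of $f$ are harmonic. The forms with more than one harmonic quadruple of roots have codimension at least two in $X$.
\end{lemma}

\begin{proof}
Write $f=\ell_1\cdots\ell_d$ with $\ell_i$ linear, put $[ij]=\det(\ell_i,\ell_j)$, and define
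\[J=\prod_{\{\{i,j\},\{k,l\}\}}\bigl([ik][jl]+[il][jk]\bigr),\]
the product being over unordered pairs of disjoint two-element sets of indices. Each factor depends only on this unordered pair, and vanishes when the corresponding cross-ratio is $-1$. The product is symmetric in the $\ell_i$ and homogeneous in each of them, of degree
\[(d-1)\binom{d-2}{2}=(2g+1)\,g\,(2g-1).\]
By the theorem on symmetric functions it is a homogeneous polynomial of this odd degree in the coefficients of $f$.

Given two different quadruples of indices, choose $l$ in the second but not in the first. For the first to be harmonic is a nontrivial condition on the roots other than the $l$-th. Once those are fixed, the second is harmonic for at most three positions of the $l$-th root. This proves the last claim.
\end{proof}

\begin{lemma}\label{harmonic}
Let $p=2$, and let $K$ be a field in which $-1$ and $2$ are squares. Let $C$ be a smooth conic over $K$, and $\operatorname{Spec}E\subset C$ an \'etale subscheme of degree four whose geometric points are harmonic. Then $\alpha_2(E)=[C]$.
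\end{lemma}

\begin{proof}
Let $q$ be the form $\operatorname{Tr}(e^2)$ on the space $E_0\subset E$ of elements of trace zero. We claim that $C$ is isomorphic to the conic $q=0$.

Over a separable closure $K_s$, write the elements of $E_0\otimes K_s\subset K_s^4$ as
\[(z_1+z_2+z_3,\ z_1-z_2-z_3,\ -z_1+z_2-z_3,\ -z_1-z_2+z_3).\]
Then $q=4(z_1^2+z_2^2+z_3^2)$, and the Galois group permutes the $z_i$ up to sign. The four primitive idempotents $e_i$ give points $4e_i-1$ of $\bP(E_0)$, with coordinates
\[(1,1,1),\quad(1,-1,-1),\quad(-1,1,-1),\quad(-1,-1,1).\]
No three of them are collinear, and the same is true of the four points of $\operatorname{Spec}E$ in the plane of $C$. There is a unique isomorphism of planes matching corresponding points. By uniqueness it is defined over $K$.

So we may take $C$ to be a conic in $\bP(E_0)$ through the points above. Its equation over $K_s$ is $\sum A_iz_i^2=0$ with $\sum A_i=0$. The coordinate $(z_1-z_3)/(z_2-z_3)$ on $C$ takes the values $-A_2/A_1,\infty,0,1$ at the four points. As they are harmonic, two of the $A_i$ are equal, and after renumbering the $z_i$ the equation is
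\[z_1^2+z_2^2-2z_3^2=0.\]
In characteristic $3$ this is $q=0$. Otherwise the Galois group, which preserves $C$, must fix $z_3$ up to sign. Then the decomposition $E_0=\{z_3=0\}\oplus\{z_1=z_2=0\}$ is defined over $K$, and multiplication by $\sqrt{-2}$ on the second summand carries $C$ to $q=0$. This proves the claim.

Write $q=\langle u_1,u_2,u_3\rangle$. As $2$ is a square, $\alpha(E)=\prod(1+\{u_i\})$. As $-1$ is a square, $\{u_3\}^2=\{u_3\}\{-1\}=0$. Therefore
\[[C]=\{-u_1u_3\}\{-u_2u_3\}=\sum_{i<j}\{u_i\}\{u_j\}=\alpha_2(E).\qedhere\]
\end{proof}

\section{The invariants of $\Hg$}

The proof has three steps.
\begin{enumerate}
\item Proposition \ref{kernel} determines the kernel of $\pi^*:\Inv(\Hg)\to\Inv(X)$.
\item Corollary \ref{monic} bounds the image of $\pi^*$, which gives Theorem \ref{general}.
\item Lemma \ref{vanish} shows that $\{J\}\alpha_n$ has no residues, which gives Theorem \ref{closed}.
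\end{enumerate}

\begin{proposition}\label{kernel}
If $p$ is odd, $\pi^*$ is injective. If $p=2$, its kernel is the free $\Hb(k_0)$-module on $w_2$.
\end{proposition}

\begin{proof}
A $K$-point of $\Hg$ lifts to $X$ exactly when its conic is split. So $\pi^*a=0$ means that $a$ vanishes at all points with split conic. Every conic splits over an extension of degree at most two, which settles the case of odd $p$ by corestriction.

Let $p=2$ and $\pi^*a=0$. Fix a conic $C$ over a field $K$. Twisting $X\subset\bA^{d+1}$ by the corresponding $\PGL$-torsor gives an open subset $X_C$ of a $K$-vector space $V$. It comes with a map $X_C\to\Hg$, through which every $K$-point with conic $C$ factors.

The complement of $X_C$ is the twisted discriminant hypersurface. Its generic point $z$ defines a divisor on $C_{K(z)}$ with exactly one multiple geometric point. This point is defined over a purely inseparable extension of $K(z)$, which has odd degree, so $C$ splits over $K(z)$. By Hensel's lemma $C$ splits over the completion of $K(V)$ at $z$. Hence $a$ vanishes over this completion, and $\partial_za=0$. By (F1) and (F2), the pullback of $a$ to $X_C$ is a constant $\bar a(C)\in\Hb(K)$.

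The construction commutes with extension of $K$, so $\bar a$ is an invariant of conics. It is the only one that pulls back to $a$, and it vanishes on $\bP^1$. By (F4), $a=w_2u$ for a unique $u\in\Hb(k_0)$. Conversely $\pi^*w_2=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Let $c=f(1,0)$ be the leading coefficient of $f$. Writing $f(x,1)=c\,h(x)$ identifies the open subset $c\neq0$ of $X$ with $\Gm\times U_d$. For $a\in\Inv(\Hg)$, formula \eqref{Gm} gives
\[\pi^*a=a'+\{c\}a'',\qquad a',a''\in\Inv(U_d).\]
Let $\eta$ be the generic point of the divisor $c=0$ in $X$, which consists of the forms with a root at infinity. We shall use that $\partial_\eta\pi^*a=0$.

\smallskip
\emph{The case $p=2$.} By Corollary \ref{monic}, $a''=\sum_{i=0}^n\alpha_iu_i$ for unique $u_i\in\Hb(k_0)$. Define
\[\rho:\Inv(\Hg)\to\Hb(k_0),\qquad\rho(a)=u_n.\]
This map is linear and lowers degrees by $n+1=g+2$. Let $Q$ be its image, and let $M$ be the span of $w_2,\alpha_0,\dots,\alpha_n$. These generators are independent by Corollary \ref{monic} and Proposition \ref{kernel}, and $\rho(M)=0$. It remains to show that $\ker\rho\subset M$.

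Suppose $u_n=0$. By Corollary \ref{monic}, $a'$ is a combination of $\alpha_0,\dots,\alpha_n$. These classes are unramified on all of $X$, so
\[0=\partial_\eta\pi^*a=\sum_{i<n}\alpha_i(\eta)\,u_i.\]
The zero scheme of the form $\eta$ is the union of a rational point and the zero scheme of the generic monic polynomial $h_1$ of degree $d-1$. By \eqref{alpha}, $\alpha_i(\eta)=\alpha_i(h_1)+\{2\}\alpha_{i-1}(h_1)$. Corollary \ref{monic} for $m=2n-1$ shows that these classes are independent for $i<n$. So $a''=0$ and $\pi^*a=a'\in\pi^*M$. Proposition \ref{kernel} now gives $a\in M$.

\smallskip
\emph{The case of odd $p$.} For an indeterminate $\lambda$, the forms $f$ and $\lambda^2f$ define isomorphic curves. Hence $2\{\lambda\}a''=0$, and taking the residue at $\lambda=0$ gives $a''=0$. The discriminant $\Delta(f)=c^{4g+2}\disc(h)$ is a unit on $X$. By Corollary \ref{monic},
\[\pi^*a=u_0+\bigl(\{\Delta\}-(4g+2)\{c\}\bigr)u_1\]
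for unique $u_0,u_1\in\Hb(k_0)$, and the residue at $\eta$ gives $(4g+2)u_1=0$. Recall that $\pi^*$ is injective. If $p\nmid2g+1$, it follows that $a$ is constant. If $p\mid2g+1$, then $p$ divides the degree $4g+2$ of $\Delta$. So $\{\Delta\}$ is an invariant of $\Hg$, and $1,\{\Delta\}$ is a basis.
\end{proof}

From now on $p=2$ and $k_0$ is algebraically closed. Then $\Hb(k_0)=\mathbb F_2$, and $\{u\}^2=0$ for every nonzero element $u$ of an extension of $k_0$.

\begin{lemma}\label{vanish}
The invariant $\alpha_n$ vanishes at every $K$-point of $\Hg$ whose branch locus $W\subset C$ contains exactly one harmonic quadruple of geometric points.
\end{lemma}

\begin{proof}
The quadruple is unique, hence Galois stable. So $W=W_1\sqcup W_2$ over $K$, with $W_1$ harmonic of degree $4$ and $W_2$ of degree $2n-4$. As $K$ is infinite, every \'etale $K$-algebra has the form $K[x]/(h)$, and the vanishing statement of Corollary \ref{monic} applies to $W_1$ and $W_2$. With \eqref{alpha} and Lemma \ref{harmonic} it gives
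\[\alpha_n(W)=\alpha_2(W_1)\,\alpha_{n-2}(W_2)=[C]\,\alpha_{n-2}(W_2).\]

For $i>0$ the invariant $w_2\alpha_i$ lies in $\ker\pi^*=\mathbb F_2w_2$ and has degree greater than two, so it is zero. Thus $[C]\alpha(W)=[C]$. Since symbols have square zero, $\alpha(W_1)^2=1$ and $[C]^2=0$. Therefore
\[[C]\,\alpha(W_2)=[C]\,\alpha(W)\,\alpha(W_1)=[C]\,\alpha(W_1)=[C]+[C]\,\alpha_1(W_1).\]
The right side has no component of degree $n\geq4$, so $[C]\alpha_{n-2}(W_2)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{closed}]
By the proof of Theorem \ref{general}, it is enough to find an invariant $\beta$ of degree $g+2$ with $\rho(\beta)=1$. We show that the invariant $\{J\}\alpha_n$ of the open substack $J\neq0$ extends to $\Hg$.

Choose a scheme $T$ which is open in a vector bundle over $\Hg$, with complement of codimension at least two \cite[Lemma 9, Prop.~23]{EG}. By (F2), pulling back to $T$ changes neither the invariants of $\Hg$ nor those of the substack $J\neq0$. So by (F1) we have to check that
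\[\partial_y\bigl(\{J\}\alpha_n\bigr)=v_y(J)\,\alpha_n(y)\]
is zero at each codimension one point $y$ of $T$. This is clear if $J(y)\neq0$. Suppose $J(y)=0$. Since $T\to\Hg$ is smooth, the locus with two or more harmonic quadruples has codimension at least two in $T$ by Lemma \ref{J}. The branch locus at $y$ thus contains exactly one, and $\alpha_n(y)=0$ by Lemma \ref{vanish}.

Let $\beta$ be the extension. Because $J$ has odd degree, at the generic point of $\Gm\times U_d$ we have
\[\pi^*\beta=\{J(ch)\}\,\alpha_n(h)=\{J(h)\}\,\alpha_n(h)+\{c\}\,\alpha_n(h),\]
where $h$ is identified with its homogenization. The residue of this class along $\{0\}\times U_d\subset\bA^1\times U_d$ is $\beta''=\alpha_n$. Hence $\rho(\beta)=1$.
\end{proof}

\end{document}
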